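# Long cycles in percolated expanders by stopping a depth-first search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collares, Diskin, Erde and Krivelevich proved that supercritical percolation on a vertex expander leaves a cycle of linear length, with exponentially small failure probability. They first prove a long-path theorem and then close the path by a second argument. We obtain the cycle directly, from one edge count at one moment of an ordinary depth-first search. The proof works for every expansion factor $d\ge2$ and gives the optimal order of cycle length.

## 1. Introduction

For a graph $G$, let $G_p$ be the random subgraph that keeps each edge independently with probability $p$. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ that have a neighbour in $S$. Call $G$ a *$(k,d)$-expander* if it has at least $k$ vertices and $|N(S)|\ge kd$ for every set $S$ of exactly $k$ vertices.

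The following is the main theorem of Collares, Diskin, Erde and Krivelevich [2, Theorem 3].

**Theorem A.** *Let $0<c<1$, let $d\in\mathbb N$, and let $G$ be a $(cn/d,d)$-expander on $n$ vertices. Let $\varepsilon=\varepsilon(c)>0$ be a sufficiently small constant and let $p=(1+\varepsilon)/d$. Then $G_p$ contains a cycle of length $\Omega(\varepsilon^2c^2n)$ with probability at least $1-\exp(-\Omega_{\varepsilon,c}(n))$.*

Here $d\ge2$, since $p\le1$. We give a simpler proof, which yields a stronger statement.

**Theorem 1.** *Let $k\ge1$ and $d\ge2$ be integers, let $0<\varepsilon\le1$, and let $p=(1+\varepsilon)/d$. If $G$ is a $(k,d)$-expander on $n$ vertices, then $G_p$ contains a cycle of length greater than $\varepsilon^2kd/100$ with probability at least*
$$1-n^3\exp(-\varepsilon^3kd/3000).$$

Theorem A follows by taking $k=cn/d$. The cycle then has length greater than $\varepsilon^2cn/100$. The failure probability is at most $\exp(-\varepsilon^3cn/6000)$ for $n\ge n_0(\varepsilon,c)$, uniformly in $d$.

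### Previous work

Long paths and cycles in supercritical $G(n,p)$ go back to Ajtai, Komlós and Szemerédi [1]. Krivelevich and Sudakov [7] gave a short proof by counting the queries of a depth-first search, and we use their method of counting. Cycles of length $\Omega_\varepsilon(d)$ were found by Krivelevich and Samotij [6] when the host graph has minimum degree $d$, and by Hou and Yin [4] when it has average degree $d$.

For cycles of length proportional to $kd$ in percolated $(k,d)$-expanders, I know of two proofs.

* The proof in [2], the shorter of the two, first establishes a long-path theorem by depth-first search. It then cuts the path into $\varepsilon^2d/40$ blocks and uses expansion a second time, in a double count, to find many outside vertices adjacent to many blocks. Finally it sprinkles two edges from one such vertex to distant blocks. As written, this needs $d$ to be large in terms of $\varepsilon$.

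* Hollom [3] proved a conjecture of [2] by removing any relation between $n$ and $kd$. For fixed $d\ge C\varepsilon^{-2}$ and large $k$, he finds a cycle of length $\Omega(\varepsilon^2kd)$ with failure probability $\exp(-\Omega_\varepsilon(k/d))$. This does not imply Theorem A when $d$ grows. He finds many edges of $G$ whose ends are far apart in the search tree, and sprinkles one of them. To find these edges he uses a modified search, with restarts from "safe" vertices, and a six-part induction showing that the stack keeps growing.

### What is new

We close the cycle with one sprinkled edge, as Hollom does. Edges with ends far apart in a search tree also appear in Riordan's work [9]. The new ingredient is a stopping rule that supplies such edges at once:

> Stop the first time that at most $\ell$ of the last $m$ discovered vertices are on the stack.

Because we stop, most of these $m$ vertices are fully explored. Few discoveries were made while exploring them, so many of their edges must lead to much older vertices. Because we did not stop earlier, each such edge closes a cycle longer than $\ell$.

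Expansion is therefore used in a single count, of the kind that [2] needs just to find a path. There is no separate path theorem, division into blocks, double count of good vertices or two-edge connection. Nor is there any induction or modification of the search.

The only result we quote in the proof is Chernoff's bound [5, Theorem 2.1]: a binomial variable $Z$ with mean $\mu>0$ satisfies
$$\mathbb P(Z\le m)\le\exp\!\big(-(\mu-m)^2/(2\mu)\big)\qquad\text{for }0\le m\le\mu .$$

## 2. Proof of Theorem 1

Put
$$\delta=\varepsilon/10,\qquad \ell=\delta^2kd,\qquad m=k+\lfloor\delta kd\rfloor .$$
Since $n\ge k+kd\ge3$, we have $\delta kd\le m\le n$. We may assume $\ell\ge1$, as otherwise the claimed probability bound is negative.

Let $H$ and $H'$ be independent random subgraphs of $G$ with edge probabilities $q=(1+9\delta)/d$ and $\delta/d$. These sum to $p$, so it suffices to find a cycle longer than $\ell$ in $H\cup H'$.

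**The search.** Fix an order on $V(G)$ to break ties. Depth-first search on $H$ begins by pushing a starting vertex onto a stack. A vertex is *discovered* once it has been pushed. The search then repeats the following.

* If the top vertex $w$ has an unqueried edge $wu\in E(G)$ with $u$ undiscovered, query whether $wu\in E(H)$. If the answer is yes, push $u$ as a child of $w$.
* If $w$ has no such edge, pop $w$.
* If the stack is empty, push an undiscovered vertex as a new root, or end if there is none.

This builds spanning trees of the components of $H$, one after another. The stack always consists of its top vertex and that vertex's ancestors.

We need just one property of $H$:

> $(*)$ For every starting vertex, every run of consecutive answers with at most $m$ yeses has at most $(1-4\delta)md-m$ noes.

For a fixed starting vertex no edge is queried twice. The answers, continued by fresh coin flips after the search ends, are therefore independent, and each is yes with probability $q$. If a run violates $(*)$, then the $\lceil(1-4\delta)md\rceil$ answers beginning at its first position include at most $m$ yeses. The expected number is at least $(1-4\delta)(1+9\delta)m\ge(1+\delta)m$, so by Chernoff's bound this has probability at most $e^{-\delta^2m/3}$. There are $n$ starting vertices and at most $n^2/2$ positions, so $(*)$ fails with probability at most $\frac12n^3e^{-\delta^2m/3}$. From now on, fix $H$ satisfying $(*)$.

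**Stop.** Start the search in a largest component of $H$, and let $v_1,v_2,\dots$ be the vertices in order of discovery. Stop at the first moment when at least $m$ vertices have been discovered and at most $\ell$ of the last $m$ are on the stack. Such a moment exists because the stack is empty at the end.

Suppose that $v_1,\dots,v_j$ have been discovered at this moment. Call $v_i$ *old* if $i\le j-2m$. Let $X$ be the set of discovered vertices that are not old, so $|X|\le2m$. Let $W\subseteq X$ be the set of popped vertices among $v_{j-m+1},\dots,v_j$. Then
$$|W|\ge m-\lfloor\ell\rfloor\ge\max\{k,(1-\delta)m\}.$$

**Count.** Let $S$ consist of the $k$ vertices of $W$ with the fewest $G$-neighbours outside $X$. By expansion,
$$|N(S)\setminus X|\ge kd-(2m-k)\ge k(d-1-2\delta d).$$
Thus the vertices of $S$, and hence those of $W$, have on average at least $d-1-2\delta d>0$ neighbours outside $X$. The number of edges of $G$ from $W$ to $V(G)\setminus X$ is therefore at least
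$$(1-\delta)m\,(d-1-2\delta d)\ \ge\ (1-3\delta)md-m .$$
Every edge from $W$ to an undiscovered vertex has been answered no since $v_{j-m+1}$ was discovered. Fewer than $m$ yeses occurred in that period, so by $(*)$ there are at most $(1-4\delta)md-m$ such edges. Subtracting, *at least $\delta md$ edges of $G$ join $W$ to old vertices.* In particular, $j>2m$.

**Close.** The stack was never empty between the discoveries of $v_m$ and $v_j$, or we would have stopped earlier. So $v_m,\dots,v_j$ lie in one tree, which has more than $m$ vertices. The first tree is at least as large, so it contains $v_1,\dots,v_m$. Hence $v_1,\dots,v_j$ all lie in one tree.

Let $wx\in E(G)$, with $w\in W$ and $x$ old. We did not stop when $w$ was pushed, so at that time more than $\ell$ of the $m$ most recently discovered vertices were on the stack. Each of them is $w$ or an ancestor of $w$. Each was discovered after $x$, so none is $x$ or an ancestor of $x$. They therefore all lie on the tree path from $w$ to $x$. This path has more than $\ell+1\ge2$ vertices, and $wx$ closes it into a cycle longer than $\ell$.

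The probability that $H'$ contains none of these edges $wx$ is at most $(1-\delta/d)^{\delta md}\le e^{-\delta^2m}$. The total failure probability is thus at most
$$\tfrac12n^3e^{-\delta^2m/3}+e^{-\delta^2m}\ \le\ n^3e^{-\delta^3kd/3}\ =\ n^3\exp(-\varepsilon^3kd/3000).\qquad\blacksquare$$

## 3. Remarks

**The length is optimal up to a constant factor.** Let $G$ be the disjoint union of a fixed number of copies of $K_{d+1}$. This is a $(1,d)$-expander, with $c=d/n$. For fixed small $\varepsilon$ and $d\to\infty$, the 2-core of each percolated copy has $O(\varepsilon^2d)$ vertices with high probability [8]. Every cycle then has length $O(\varepsilon^2cn)$. So the improvement from $\varepsilon^2c^2n$ to $\varepsilon^2cn$ is best possible in general. For fixed large $d$, the length $\Omega(\varepsilon^2cn)$ already follows from [3].

**Beyond the linear scale.** Theorem 1 gives a cycle of length $\Omega(\varepsilon^2kd)$, with failure probability at most $\exp(-\varepsilon^3kd/6000)$, whenever $n\le\exp(\varepsilon^3kd/18000)$. It does not replace Hollom's theorem when $n$ is arbitrarily large compared with $kd$.
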